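# Infinite-randomness scaling in the biased contact process at arbitrarily weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional contact process with random rates and biased spreading is studied without renormalization. Spreading along the bias is assumed to be supercritical even for the least favorable rates. The end-to-end Green function of a segment is then shown to be multiplicative up to local errors, which defines a random potential for the trailing edge of the activity. This potential is proved to have Brownian fluctuations, however weak the disorder. At the transition where the activity starts to spread against the bias, the logarithm of the extinction time grows as the square root of the system size, and the edge performs a Sinai walk. Both limit laws are obtained explicitly.

## I. Introduction

In the contact process [1, 2], activity spreads between neighboring sites of a lattice and decays spontaneously. Its transition into the absorbing state is changed qualitatively by quenched disorder. The accepted picture in one dimension comes from the strong disorder renormalization group (SDRG), which Hooyberghs, Iglói and Vanderzande [3] carried over from the random Ising chain [4]. It predicts an infinite-randomness fixed point, where the logarithm of time scales as the square root of length. The method is controlled only if the disorder is strong from the outset. Simulations [5] and a modified scheme [6] indicate that weak disorder leads to the same fixed point, but they do not prove it; see Ref. [7] for a review. Rigorous work on random environments has mainly concerned survival, extinction and growth away from criticality [8–10].

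If the infection rates in the two directions differ, the homogeneous model can have two transitions [11]. Between them the activity survives but is swept away. Juhász [12] extended the SDRG to the disordered version of this model. He predicted that the lower transition is not of activated type, while the upper one is governed by an infinite-randomness fixed point. He supported this by the limit of infinite forward rates, in which the leftmost active site is a random walk in a random environment. The lower transition was later simulated [13], but we know of no further result on the upper one. At finite forward rates the leftmost site is not Markovian, since it jumps over holes of unbounded size that depend on its past. Neither the theory of Sinai's walk [14, 15] nor its extension to finitely many internal states [16] applies.

The purpose of this work is to prove infinite-randomness scaling at the upper transition for finite rates and for any nonzero strength of disorder, under a condition on the bias. We also determine the limit laws and the width of the critical window. Two tools are adapted from the homogeneous model: conditioning on an extremal infection path [17, 18], and restarting the process at its edge [19]. The new steps are a product formula for the Green function, the exclusion of a discontinuous transition, and a proof that weak disorder is not averaged out.

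Section II defines the model and states the results. Section III treats the motion of the edge, and Section IV constructs its potential. The phases are discussed in Section V, and Section VI is a summary. Three technical steps are given in the Appendices.

## II. The asymmetric contact process and its transitions

### A. The model

Site $i\in\mathbb Z$ recovers at rate $\mu_i$. Site $i$ infects $i+1$ at rate $\lambda_i$, and $i+1$ infects $i$ at rate $\kappa_i$. The three families of rates are mutually independent. Each is i.i.d., bounded and bounded away from zero, and at least one is not constant. The control parameter $\Delta$ enters through $\mu_i=e^{-\Delta}\mu_i^0$.

The symbols $\mathbb P,\mathbb E$ refer to a fixed environment, while $\mathrm{Prob}$ and an overbar refer to the disorder. Limit theorems include both sources of randomness.

We use the graphical representation [2]. A site is active if it is reached from the initial set by a path that follows Poisson infection arrows and avoids Poisson recovery marks. The process is monotone in the rates and in the initial state, and two paths cannot exchange their order without meeting.

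Reading the paths backward in time gives the dual process. Reversing space as well gives the original model in the environment $\check\mu_i=\mu_{-i}$, $\check\lambda_i=\lambda_{-i-1}$, $\check\kappa_i=\kappa_{-i-1}$, which has the same law [13]. We call this operation *reflection* and mark it by a check.

Let $\eta_t$ be the set of active sites and $\ell_t=\min\eta_t$ its *edge*. From $x$, the edge steps to $x-1$ at rate $\kappa_{x-1}$ and jumps to the next active site at rate $\mu_x$.

The lower critical point $\Delta_1$ is the threshold for survival of a single seed. The upper one, $\Delta_2$, is the supremum of those $\Delta$ for which the process started from $[1,\infty)$ has a positive averaged probability of never reaching the origin.

### B. The condition on the bias

**Condition (H).** At some $\Delta_0<\Delta_2$ there is a homogeneous *reference process*, with rates $\lambda_r\le\lambda_i$, $0\le\kappa_r\le\kappa_i$ and $\mu_r\ge\mu_i$ almost surely, that has two properties.

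- **(H1)** Its lifetime $\tau$ from one site satisfies $\theta\equiv\mathbb P(\tau=\infty)>0$ and $\mathbb P(t<\tau<\infty)\le Ce^{-ct}$.
- **(H2)** With probability at least $1-Ce^{-ck}$, it has an infinite path that starts in $[1,k]$ and stays in $[1,\infty)$.

Both hold if the left and right edges of the reference process have velocities $0<v_-<v_+$, that is, in its weak-survival phase. The estimates of Durrett and Griffeath [20], extended to unequal rates in Ref. [11], give (H1). They also show that $k$ consecutive active sites die out with probability at most $Ce^{-ck}$. Over successive long time intervals, the displacements of the left edge dominate i.i.d. variables with positive mean and exponential tails. The edge therefore ever moves $k$ sites to the left with exponentially small probability. Applying these two facts to the right half of $[1,k]$ gives (H2).

Condition (H) covers two natural classes.

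*Weak disorder.* Take a homogeneous model in the interior of its weak-survival phase, and perturb its rates by any sufficiently small bounded disorder. The worst rates define the reference process. Comparison with the best rates shows that $\Delta_0<\Delta_2$.

*Any bounded disorder with enough bias.* It suffices that

$$\ln\lambda_{\min}-\overline{\ln\kappa}>\ln4+\ln\mu_{\max}-\overline{\ln\mu}.\tag{1}$$

Indeed, the edge stays to the right of a walk with left rates $\kappa_{x-1}$ and right rates $\mu_x$. This walk escapes to the right if $\overline{\ln\kappa}<\overline{\ln\mu}$ [21]. By (1) we can choose such a $\Delta_0$ with $\lambda_{\min}>4\mu_{\max}$, and the one-sided process with these rates is supercritical [22]. For weak disorder, (1) reduces to $\lambda>4\kappa$.

### C. Results

Let $\tau_L$ be the extinction time of the open chain $[1,L]$ started fully active, and let $\beta$ be a standard Brownian motion.

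**Theorem.** *Assume (H). Then $\Delta_1\le\Delta_0<\Delta_2<\infty$. On an interval $I=[\Delta_0,\Delta_3]$ with $\Delta_3>\Delta_2$ there are continuous functions $\gamma$ and $\sigma>0$, satisfying*

$$\gamma(\Delta_2)=0,\qquad \gamma(\Delta')-\gamma(\Delta)\ge c(\Delta'-\Delta)\quad(\Delta'>\Delta),\tag{2}$$

*for which the following statements hold.*

*(a) If $\Delta<\Delta_2$, then $\tau_L\le L^{C(\Delta)}$ with probability tending to one. If $\Delta_2<\Delta\le\Delta_3$, then $L^{-1}\ln\tau_L\to\gamma(\Delta)$ in probability.*

*(b) If $\Delta$ varies with $L$ so that $\gamma(\Delta)\sqrt L\to u$, then, with $\sigma=\sigma(\Delta_2)$,*

$$\frac{\ln\tau_L}{\sqrt L}\Rightarrow\max_{0\le s\le s'\le1}\{\sigma[\beta(s')-\beta(s)]+u(s'-s)\}.\tag{3}$$

*In particular, at $\Delta_2$ the probability that $\ln\tau_L\le v\sigma\sqrt L$ tends, for $v>0$, to*

$$\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\exp\Big[-\frac{(2k+1)^2\pi^2}{8v^2}\Big].\tag{4}$$

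*(c) Let $\Delta=\Delta_2$ and $\eta_0=[0,\infty)$. There are sites $x_t^*$, determined by the environment, such that $(\ell_t-x^*_t)/\ln^2t\to0$ in probability. Moreover, $\sigma^2\ell_t/\ln^2t$ converges in law to the Kesten–Golosov density*

$$p(x)=\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\exp\Big[-\frac{(2k+1)^2\pi^2}{8}|x|\Big].\tag{5}$$

*(d) If $\ln\mu_i$ has a density with finite Fisher information, then $\gamma$ is Lipschitz continuous.*

The tunneling exponent is thus $\psi=1/2$. By (2), the critical window has width at most of order $L^{-1/2}$. In case (d) it has exactly this order, so that $\nu=2$. A surviving seed at the origin has the same edge as the half-line, so the localization in (c) also holds for surviving clusters.

## III. Motion of the edge

From now on $\Delta$ lies in a compact subset of $[\Delta_0,\infty)$. The constants $c,C>0$ do not depend on $\Delta$ or on the realization of the rates, and may change from line to line. The reference process is built by discarding arrows and adding marks, so each of its paths is a path of the disordered process.

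### A. Crossing probabilities

A *system* is the process restricted to an interval $[A,B]$, whose ends may be infinite. A finite right end is either open or a *source*, meaning $\mu_B=0$. Starting the edge at $x$ means starting from $[x,B]$. The edge of the empty state is $B+1$.

We need two comparisons, valid at any stopping time at which the edge is at $x$.

- **(M)** The state is contained in $[x,B]$. Afterwards, the edge therefore stays weakly to the right of an edge freshly started at $x$.
- **(R)** If the reference cluster of $x$, grown on all of $\mathbb Z$, survives forever, then these two edges coincide until they reach $A$.

To see (R), take an infinite path from $x$. A path from $[x,B]$ has met it if it lies weakly to its left, or if it is still alive when the infinite path leaves through $B$.

Combine (M) and (R) with the Harris inequality. An event favored by leftward motion of the edge then has a conditional probability between $\theta$ and $1$ times its probability after a fresh start.

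For an interval $J=[a,b]\subset(-\infty,B]$ that does not contain a source, define, with $A=-\infty$:

- $P(J)$, the probability that the edge started at $b$ hits $a-1$ before it exceeds $b$;
- $Q(J)$, the probability that the edge started at $a$ exceeds $b$ before it hits $a-1$;
- $W(J)=P(J)/Q(J)$.

Any $A\le a-1$ gives the same values. For empty $J$ all three equal $1$. The superscript $0$ denotes an open end at $b$, and $+$ denotes a source at $b+1$. By monotonicity, in every system,

$$e^{-C|J|}\le P^0\le P\le P^+,\qquad e^{-C|J|}\le Q^+\le Q\le Q^0.\tag{6}$$

The lower bounds come from letting all jumps of the edge go in one direction. For adjacent intervals, (M) and (R) give

$$Q(J\cup J')\ge Q(J)Q(J'),\qquad P(J\cup J')\ge\theta P(J)P(J').\tag{7}$$

We also have

$$\max_{a-1\le y\le b}W[a,y]\le\frac1{Q[a,b]}\le1+C\sum_{y=a-1}^{b-1}W[a,y].\tag{8}$$

The first inequality follows from $P\le1$. For the second, let $u$ be the probability that the edge started at $y+1$ hits $a-1$ before it exceeds $y+1$. Its first jump goes left with probability $p=\kappa_y/(\kappa_y+\mu_{y+1})$, so (M) gives

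$$u\le p\{P[a,y]+(1-P[a,y])u\}.$$

Hence $(1-u)^{-1}\le1+CP[a,y]$. Since $Q[a,y+1]\ge(1-u)Q[a,y]$, each additional site increases $1/Q$ by at most $CW[a,y]$.

### B. Counting of crossings

Start the edge at some site, and let $T$ be a stopping time of the edge with finite mean. Let $g(x)$ be the mean time spent by the edge at $x$ before $T$. For $A\le b<y$ put $J=[b+1,y-1]$ and define two mean counts.

- $N_\to(b,y)$ counts the jumps out of $(-\infty,b]$, made up to time $T$, after which the edge reaches $[y,\infty)$ before it returns to $(-\infty,b]$.
- $N_\leftarrow(b,y)$ counts the jumps $y\to y-1$, made up to time $T$, after which it reaches $b$ before it returns to $[y,\infty)$.

A counted crossing may be completed after $T$. Multiplying jump rates by success probabilities, we obtain from (M) and (R)

$$\theta\kappa_{y-1}g(y)P(J)\le N_\leftarrow(b,y)\le\kappa_{y-1}g(y)P(J),\tag{9}$$

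$$N_\to(b,y)\ge\mu_bg(b)Q(J).\tag{10}$$

An upper bound on $N_\to$ must control the holes behind the edge. Appendices A and B show that, for a constant $\alpha>0$,

$$N_\to(b,y)\le C\sum_{x\le b}e^{-\alpha(b-x)}g(x)\sum_{k=1}^{y-b}e^{-\alpha k}\min\Big\{1,\frac{Q(J)}{Q^+[b+1,b+k-1]}\Big\}.\tag{11}$$

Suppose that the edge starts in $[b,\infty)$, and let $x<b$. Each crossing counted by $N_\to(x,b)$ is preceded by its own jump $b\to b-1$. Hence (10) gives $\mu_xg(x)Q^+[x+1,b-1]\le\kappa_{b-1}g(b)$. Inserting this into (11) yields

$$N_\to(b,y)\le CK_b^2\,g(b)Q(J),\tag{12}$$

where

$$K_b=1+\sum_{k\ge1}e^{-\alpha k}\Big(\frac1{Q^+[b-k+1,b-1]}+\frac1{Q^+[b+1,b+k-1]}\Big).\tag{13}$$

Thus (10) is sharp up to a factor that depends on the environment around $b$, but not on the length of $J$.

### C. The cost of moving to the right

To control $K_b$, consider the infinite system. By (7) and the subadditive ergodic theorem, the limit

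$$\phi(\Delta)=-\lim_{n\to\infty}n^{-1}\ln Q[1,n]\tag{14}$$

exists almost surely and in mean. It is nondecreasing in $\Delta$ and vanishes for $\Delta<\Delta_2$. It is positive for large $\Delta$, because the process then dominates a supercritical symmetric one, whose edge ever retreats by $n$ with exponentially small probability [20]. Therefore $\Delta_*=\sup\{\Delta:\phi=0\}$ is finite and $\Delta_*\ge\Delta_2$.

We first show that $\phi$ does not jump at $\Delta_*$, by proving that the set $\{\phi>0\}$ is open. Note that $P(J)$ and $Q(J)$ are continuous in $\Delta$. Indeed, they are monotone limits, from opposite sides, of their values with a distant open end and with a distant source, and these are continuous.

Suppose that $\phi>0$ at some $\Delta$, which must exceed $\Delta_0$. By (7), $-n^{-1}\ln P[1,n]$ has a limit $\phi'\ge0$. Equation (8) gives $\phi\le\max(0,\phi-\phi')$, so $\phi'=0$.

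Take $A=0$ and $B=\infty$. Start the edge at $n$ and stop it when it exceeds $n$. Crossings in the two directions alternate, so $N_\to(b,y)=N_\leftarrow(b,y)$ for $0\le b<y\le n$.

By (6) and $\min\{1,u\}\le u^\delta$, the inner sum in (11) is at most $CQ(J)^\delta$ for a small constant $\delta>0$. Put $\tilde g(b)=\sum_{x\le b}e^{-\alpha(b-x)}g(x)$. Equations (9) and (11) give $g(y)\le C\tilde g(b)Q(J)^\delta/P(J)$. Hence $\tilde g(b+m)\le R_b\,\tilde g(b)$, where

$$R_b=e^{-\alpha m}+C\sum_{k=1}^me^{-\alpha(m-k)}\frac{Q[b+1,b+k-1]^\delta}{P[b+1,b+k-1]}.\tag{15}$$

As $m\to\infty$, the bounded variables $m^{-1}\ln R_0$ tend almost surely to $-\min(\alpha,\delta\phi)<0$. Fix $m$ with $\overline{\ln R_0}<0$. By continuity, this inequality persists for nearby $\Delta$.

On the other hand, (9) and (10) give $g(y)\ge c\,g(0)Q[1,y-1]$. Since $n$ was arbitrary,

$$Q[1,km-1]\le C\prod_{j=0}^{k-1}R_{jm}\qquad\text{for all }k.$$

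The ergodic theorem now shows that $\phi>0$ for nearby $\Delta$. We conclude that $\phi(\Delta_*)=0$.

We can therefore choose $m$ with $-\overline{\ln Q[1,m]}<\alpha m/4$ at $\Delta_*$. This remains true with a source at a large finite distance $r$, and then also at some $\Delta_3>\Delta_*$. By (6) and (7), $Q^+[1,k]$ is at least $e^{-C(m+r)}$ times a product of translates of this block probability. Their logarithms are bounded and have finite-range dependence. Hoeffding's inequality, applied to independent subfamilies, gives

$$\mathrm{Prob}\big(Q^+[1,k]<e^{-\alpha k/2}\big)\le Ce^{-ck}.\tag{16}$$

By monotonicity this holds throughout $I=[\Delta_0,\Delta_3]$. If $k^*$ is the largest length at which an interval in (13) violates this bound, then $K_b\le Ce^{Ck^*}$. Thus $\ln K_b$ has an exponential tail, uniformly in $I$.

## IV. The effective potential

### A. Merging of segments

Let $\Delta\in I$. For the open system $[a,n]$ started from the single site $n$, define the Green function

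$$G[a,n]=\int_0^\infty\mathbb P(a\in\eta_t)\,dt.\tag{17}$$

Duality gives $G[a,n]=\check G[-n,-a]$. For infinite forward rates, $G$ is the product of the rates $\kappa_i$ divided by the product of the rates $\mu_i$. We show that a product structure survives at finite rates.

Put

$$Y_b=C\sum_{|j|\le C}\big(1+\ln K_{b+j}+\ln\check K_{-b-j}\big),$$

where the constant $C$ will be enlarged finitely many times. The sequence $Y_b$ is stationary and has an exponential tail. It increases with the infection rates and decreases with the recovery rates. We write $u\asymp_bv$ if $|\ln(u/v)|\le Y_b$.

In a system with finite $A$, start the edge at $n$ and stop it when it exceeds $n$. Exactly one crossing from $b$ to $[n+1,\infty)$ occurs if the edge visits $b$, and none otherwise. Hence $N_\to(b,n+1)=P[b+1,n]$, and (10) and (12) give

$$g(b)\asymp_bW[b+1,n]\qquad(A\le b\le n).\tag{18}$$

Take first an open end at $n$. The right-hand side of (18) does not depend on $A$, and $g(b)=G[b,n]$ when $A=b$. For $A=b-1$, counting entries into and exits from $b-1$ gives $\mu_{b-1}G[b-1,n]=\kappa_{b-1}g(b)$. Therefore

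$$g(b)\asymp_bG[b,n],\qquad G[b-1,n]\asymp_bG[b,n],\qquad G[a,b+1]\asymp_bG[a,b],\tag{19}$$

where the last relation follows from the second by reflection.

Next put a source at $n+1$, and let $G^+[a,n]$ be $g(a)$ for $A=a$. In the stationary state, the segment $[a,n]$ alternates between empty periods of mean length $1/\kappa_n$ and active periods that start from $\{n\}$. Thus $\kappa_nG^+[a,n]$ is the stationary probability that $a$ is active, divided by the probability that the segment is empty.

By duality, these two probabilities are $\check P^0[-n,-a]$ and $\check Q^0[-n,-a]$. Applying (18) to the reflected environment, and then (19), we get

$$\kappa_nG^+[a,n]=\check W^0[-n,-a]\asymp_nG[a,n+1]\asymp_nG[a,n].\tag{20}$$

Return to the open system $[a,n]$, and let $a<b\le n$. Each jump $b\to b-1$ starts an excursion of the edge to the left of $b$. During the excursion, the activity in $[a,b-1]$ contains that of the isolated segment started from $\{b-1\}$, and the excursion cannot end before this segment dies out. The activity is also contained in that of the same segment with a source at $b$. Hence

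$$\kappa_{b-1}g(b)\,G[a,b-1]\le G[a,n]\le\kappa_{b-1}g(b)\,G^+[a,b-1].\tag{21}$$

With (19) and (20), this gives the product formula

$$G[a,n]\asymp_bG[a,b-1]\,G[b,n].\tag{22}$$

The two factors are independent, and the error does not grow with their lengths. Equation (22) plays the role of the decimation rules of the SDRG.

Equations (18)–(20) also compare both $W^0$ and $W^+$ with $G$. Since $W^0\le W\le W^+$, in every system

$$|\ln W[a,b]-\ln G[a,b]|\le Y_a+Y_b.\tag{23}$$

### B. Drift and variance

Define the potential by $U_0=0$, $U_n=\ln G[1,n]$ and $U_{-n}=-\ln G[1-n,0]$. With probability tending to one, $\max_{|x|\le2N}Y_x=O(\ln N)$. On this event, simultaneously for all intervals in $[-N,N]$,

$$\ln G[a,b]=U_b-U_a+O(\ln N),\qquad\ln W[a,b]=U_b-U_a+O(\ln N).\tag{24}$$

Appendix C derives the following from (22). There are continuous functions $\gamma$ and $\sigma\ge0$ on $I$ such that $|\overline{U_n}-\gamma n|\le C$, $\operatorname{Var}U_n\le Cn$, and $U_n/n\to\gamma$ almost surely. Moreover, $\operatorname{Var}U_n/n\to\sigma^2$ along powers of two, and

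$$N^{-1/2}\big(U_{\lfloor Ns\rfloor}-\gamma Ns\big)\Rightarrow\sigma\beta(s),\tag{25}$$

uniformly in $\Delta\in I$, with a two-sided Brownian motion.

So far $\sigma=0$ has not been excluded, and this is where weak disorder could have turned out to be irrelevant. We show that every rate influences $\ln G$ by an amount that does not vanish with the length.

In the open system $[a,n]$, let $\hat\eta$ be an independent dual process started from $\{a\}$. Let $\hat g(i)$ be the mean time that its rightmost site spends at $i$. By reflection of (19), $\hat g(i)\asymp_iG[a,i]$. Russo's formula for Poisson processes gives

$$-\frac{\partial G[a,n]}{\partial\mu_i}=\int_0^\infty\!\!\int_0^\infty\mathbb P\big(\eta_s\cap\hat\eta_{s'}=\{i\}\big)\,ds\,ds'\ge g(i)\hat g(i),$$

because the event occurs whenever $\min\eta_s=i=\max\hat\eta_{s'}$.

Similarly, a backward arrow is pivotal if $\min\eta_s=i+1$ and $\max\hat\eta_{s'}=i$. Hence $\partial G/\partial\kappa_i\ge g(i+1)\hat g(i)$.

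A forward arrow is pivotal if $\min\eta_s=i$ with $i+1\notin\eta_s$, and $\max\hat\eta_{s'}=i+1$ with $i\notin\hat\eta_{s'}$. Whenever the edge is at $i$, with probability at least $c$ site $i+1$ recovers during the next unit of time and nothing else involves these two sites. The same argument applies to the dual. Hence $\partial G/\partial\lambda_i\ge c\,g(i)\hat g(i+1)$.

By (19) and (22), all three products are $\asymp_iG[a,n]$. For $a<i<n$ we therefore have

$$\min\Big\{-\frac{\partial\ln G}{\partial\mu_i},\ \frac{\partial\ln G}{\partial\kappa_i},\ \frac{\partial\ln G}{\partial\lambda_i}\Big\}\ge e^{-Y_i}.\tag{26}$$

This holds for all rates between their extreme values. Summing the first bound over $i$ gives $\partial_\Delta\overline{U_n}\ge c(n-2)$, which proves the inequality in (2).

For the variance we use the projection method of Wehr and Aizenman [23]. Suppose that $\kappa_i$ is not constant; the other two cases are treated in the same way. Choose $k_1<k_2$ such that both $\kappa_i\le k_1$ and $\kappa_i\ge k_2$ have positive probability.

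Since $Y_i$ increases with $\kappa_i$, its mean with $\kappa_i$ set to any $k\le k_2$ is at most $\overline{Y_i}/\mathrm{Prob}(\kappa_i\ge k_2)$. By (26) and Jensen's inequality, the mean of $U_n$ given $\kappa_i=k$ grows by at least $c$ between $k_1$ and $k_2$, for $1<i<n$. It is also nondecreasing in $k$, so its variance is bounded below.

After centering, these conditional means are mutually orthogonal projections of $U_n$. Hence $\operatorname{Var}U_n\ge c(n-2)$, and $\sigma>0$.

Finally, changing $\Delta$ shifts the variables $\ln\mu_i$. If their density has Fisher information $\mathcal I<\infty$, the Cauchy–Schwarz inequality gives

$$|\partial_\Delta\overline{U_n}|\le(n\,\mathcal I\operatorname{Var}U_n)^{1/2}\le Cn.$$

This is the argument of Chayes et al. [24], and it proves (d).

## V. The phases of the biased model

### A. Location of the upper transition

Equations (8) and (23) give $\phi=\max(\gamma,0)$ on $I$. Since $\gamma$ is continuous and strictly increasing, $\gamma(\Delta_*)=0$.

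For $\Delta_0\le\Delta<\Delta_*$ we have $\gamma<0$, so $\sum_yW[1,y]$ converges almost surely. By (8), $\lim_nQ[1,n]>0$, and this limit is the probability of never reaching the origin from $[1,\infty)$. Hence $\Delta_2=\Delta_*$, which completes the proof of (2). The inequality $\Delta_1\le\Delta_0$ holds because the reference process survives.

### B. The extinction time at and above the transition

Start the open chain $[1,L]$ fully active and stop it at extinction. Then $N_\to(x,L+1)\le1$, so (10) gives $g(x)\le C/Q[x+1,L]$. Sum over $x$ and use (8) and (24). In the other direction, $\mathbb E\tau_L\ge G(J)$ for every $J\subset[1,L]$. With probability tending to one, we obtain

$$\ln\mathbb E\tau_L=\max_{0\le x\le y\le L}(U_y-U_x)+O(\ln L).\tag{27}$$

Monotonicity gives $\mathbb P(\tau_L>kt)\le\mathbb P(\tau_L>t)^k$, and hence $\mathbb P(\tau_L\le t)\le t/\mathbb E\tau_L$, as in Ref. [25]. Together with Markov's inequality, this shows that $\ln\tau_L-\ln\mathbb E\tau_L$ is tight.

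For $\gamma>0$, (27) proves the second claim of (a). In the critical window, (25) and (27) give (3). For $u=0$, Lévy's identity shows that the limit has the law of $\sigma\max_{[0,1]}|\beta|$, whose distribution function is (4).

### C. The weak-survival phase and the lower transition

Let $\Delta_0\le\Delta<\Delta_2$. In the open system $[a,n]$ started from $\{n\}$, the equality $N_\to=N_\leftarrow$ and Eqs. (9) and (10) give

$$g(b)\le C_1W^+[b+1,b+m-1]\,g(b+m)\qquad(b+m\le n).$$

Since $\gamma<0$, (23) lets us choose $m$ with $\overline{\ln(C_1W^+[1,m-1])}<0$. Then $\overline{(C_1W^+[1,m-1])^s}\le1$ for some $s>0$.

Iterate from $b=a$. The factors are independent. The last occupation time, at distance less than $m$ from $n$, is bounded by a constant, by (6) and (10). Thus $\overline{G[a,n]^s}$ is bounded uniformly in $a$ and $n$.

A union bound gives $\max_{J\subset[1,L]}G(J)\le L^{3/s}$ with probability tending to one, and (27) proves the first claim of (a). By monotonicity it extends to all $\Delta<\Delta_0$. In particular, the extinction time is at most polynomial at $\Delta_1$. The lower transition therefore has no activated finite-size scaling, as predicted in Ref. [12].

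### D. The Sinai walk of the edge

Let $\Delta=\Delta_2$ and $h=\ln t$. By (8), (24) and $P=WQ$, with probability tending to one,

$$\begin{aligned}\ln Q[a,b]&=U_a-\max_{[a,b]}U+O(\ln h),\\ \ln P[a,b]&=U_b-\max_{[a,b]}U+O(\ln h).\end{aligned}\tag{28}$$

This holds in every system and for all intervals in $[-h^3,h^3]$, where also $K_x\le h^C$.

Let $x^*=x_t^*$ be the bottom of the valley of $U$ of depth $h$ that contains the origin, and let $a<0<b$ be the ends of the valley. We use the standard properties of Brownian valleys [14, 15, 26], transferred to $U$ by (25). First, $\sigma^2x^*/h^2$ converges in law to (5). Second, for every $\epsilon>0$ there is $\delta>0$ such that, for large $t$, the following hold with probability at least $1-\epsilon$.

1. $b-a\le h^2/\delta$ and $U_a,U_b\ge U_{x^*}+(1+\delta)h$.
2. $U_x\ge U_{x^*}+\delta h$ for all $x\in[a,b]$ with $|x-x^*|>\epsilon h^2$.
3. On the way from any $x\in[a,b]$ to $x^*$, the potential stays below $U_x+(1-\delta)h$.
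4. $U_a\ge\max_{[0,x^*]}U+\delta h$ if $x^*>0$, and $U_b\ge\max_{[x^*,0]}U+\delta h$ if $x^*<0$.

Fix such an environment. We first show that, with probability tending to one, the edge reaches or passes $x^*$ before time $t$.

If $x^*>0$, stop the edge when it leaves $(a,x^*)$. Since $N_\to(x,x^*)\le1$, Eq. (10) gives $g(x)\le C/Q[x+1,x^*-1]$. By (28) and property 3, the mean exit time is at most $h^Ct^{1-\delta}$. By (9) and property 4, the probability of leaving at $a$ is at most

$$N_\leftarrow(a,0)\le Cg(0)P[a+1,-1]\le h^Ct^{-\delta}.$$

If $x^*<0$, stop the edge when it leaves $(x^*,b)$. Now (9) gives $g(x)\le C/P[x^*+1,x-1]$, with the same bound on the exit time. By (12), the probability of leaving on the right is at most

$$N_\to(0,b)\le CK_0^2\,g(0)Q[1,b-1]\le h^Ct^{-\delta}.$$

Next construct two auxiliary processes from the same graphical representation. The process $\xi$ lives on $[x^*,\infty)$ and starts fully active. The process $\xi'$ lives on $(-\infty,x^*]$, has a source at $x^*$, and starts from $\{x^*\}$.

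Once $\ell_s\le x^*$, we have $\xi\subset\eta$ from then on, because paths cannot cross without meeting. Once $\ell_s\ge x^*$, all later activity to the left of $x^*$ belongs to $\xi'$. With probability tending to one, therefore,

$$\min\xi'_t\le\ell_t\le\min\xi_t.$$

Apply Section III B to each auxiliary process with $T=2t$, so that $g(x^*)\le2t$. For $\xi$, Eq. (12) and property 1 bound the probability of reaching $[b,\infty)$ by $h^Ct^{-\delta}$. For $\xi'$, Eq. (9) gives the same bound for reaching $a$.

Each crossing toward $x^*$ is preceded by a crossing away from it. Equations (9) and (12) for $\xi$, and (9) and (10) for $\xi'$, thus give

$$g(x)\le t\,h^Ce^{U_{x^*}-U_x}\qquad(a<x<b).$$

By property 2, both edges spend a vanishing mean fraction of $[0,2t]$ farther than $\epsilon h^2$ from $x^*$.

The process $\xi$ decreases stochastically in time, and $\xi'$ increases. The probability of such a deviation is therefore nondecreasing in time for both. Its value at $t$ is at most its average over $[t,2t]$, which tends to zero. Since $\epsilon$ was arbitrary, (c) is proved.

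## VI. Summary and outlook

Under condition (H), the upper transition of the biased disordered contact process has been shown to be of infinite-randomness type for every nonzero strength of disorder. The square-root scaling of $\ln\tau_L$ and the Sinai walk, predicted in Ref. [12] from the SDRG and from the limit of infinite forward rates, hold at finite rates. Their limit laws are universal up to the single constant $\sigma$. The finite-size scaling in the critical window is also determined, with $\nu=2$ for smooth disorder.

Condition (H) excludes rare regions that are locally subcritical for forward spreading. The proof therefore does not cover weak bias combined with strong disorder, nor the statistically symmetric model. We have also not derived the exact Griffiths exponents or the decay of the averaged survival probability. Extending (22) to the whole range $\Delta>\Delta_1$ would require a substitute for the uniform bound on holes used below.

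## Appendix A: The state behind the edge

Let $\zeta_s$ be the set of sites $w\le B$ such that a reference path in $(-\infty,B]$ arrives at $(w,s)$ from the infinite past. Its law does not depend on $s$. By reflection of (H2), for every interval $J\subset(-\infty,B]$,

$$\mathbb P(\zeta_s\cap J=\emptyset)\le Ce^{-c|J|}.\tag{A1}$$

Consider a system started from $[x_0,B]$, and let $F$ be a bounded decreasing function of the state. We claim that, on $\{\ell_t=x\}$ with $x\le B$,

$$\mathbb E\big[F(\eta_t\setminus\{x\})\,\big|\,\ell_s,\ s\le t\big]\le\mathbb E\,F\big(\zeta_0\cap(x,B]\big).\tag{A2}$$

The argument follows those used for the homogeneous model in Refs. [17, 18].

The pointwise minimum of two paths is a path. There is therefore a leftmost path $\pi$ from the initial set to time $t$, and $\pi_t=x$. Let $\mathcal R$ be the region containing, at times $s\le t$, the marks at sites greater than $\pi_s$ and the arrows with both ends in $[\pi_s,\infty)$. The arrows used by $\pi$ are not counted in $\mathcal R$.

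Whether a given path is the leftmost one is decided by the Poisson points outside $\mathcal R$, since any competitor can be replaced by its minimum with $\pi$. For the same reason, these points determine $\ell_s$ for $s\le t$. The Mecke formula, applied to the finitely many arrows of $\pi$, shows that the points in $\mathcal R$ are still Poisson given $\pi$ and all points outside.

Complete the points in $\mathcal R$ by independent ones to a full graphical representation, and construct $\zeta_t$ from it. This set is independent of the conditioning. Take $w\in\zeta_t$ with $w>x$, and follow its reference path backward. Either the path meets $\pi$, or it stays to the right of $\pi$ down to time zero, where it ends on an active site. Up to that moment it uses only points in $\mathcal R$. Hence $w\in\eta_t$, which proves (A2).

## Appendix B: The probability of escape

Fix $b<y$. Let $F(\xi)$ be the probability that, from the state $\xi$, the edge reaches $[y,\infty)$ before it visits $(-\infty,b]$. This function is decreasing and does not depend on $A\le b$, so we may compute it with $A=-\infty$.

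The edge leaves $(-\infty,b]$ only by a recovery at its own site. Since $\{T\ge t\}$ depends only on the past of the edge, (A2) gives

$$N_\to(b,y)\le\sum_{x\le b}\mu_xg(x)\,\mathbb E\,F\big(\zeta_0\cap(x,B]\big).\tag{B1}$$

Start the process from $\zeta_0\cap(x,B]$. Escape requires the event $H$ that $\zeta_0\cap(x,b]$ is empty. By (A1), $\mathbb P(H)\le Ce^{-c(b-x)}$.

We use a restart procedure [19]. Put $T_0=0$. At time $T_j$, follow the reference cluster on $\mathbb Z$ of the current edge site, or of the origin if the process is extinct. Let $T_{j+1}$ be the time at which this cluster dies. The trials are i.i.d. By (H1), the index $j^*$ of the first surviving trial is geometric, and $T_{j^*}$ has an exponential tail.

Let $M=\sup_{s\le T_{j^*}}\min(\ell_s,y)$. We claim that

$$\mathbb P(M\ge b+k)\le Ce^{-ck}\qquad(1\le k\le y-b).\tag{B2}$$

For a small constant $\delta$, each of the following fails with probability at most $Ce^{-ck}$:

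- $T_{j^*}\le\delta k$;
- $\zeta_{\delta k}$ meets the middle third of $(b,b+k)$, by (A1);
- no path crosses either outer third during $[0,\delta k]$, by a Poisson bound on the number of successive arrows.

If all three hold, a reference path from $\zeta_0\cap(b,b+k)$ stays in $(b,b+k)$ until time $T_{j^*}$. This proves (B2).

If the edge escapes, then either $M=y$, or the surviving trial starts at some site $b+k<y$ and the escape is completed afterwards. In the second case, (R) shows that the edge moves as if freshly started at $b+k$. The strong Markov property at the times $T_j$ gives

$$\mathbb E\,F\big(\zeta_0\cap(x,B]\big)\le\mathbb P(H,\,M=y)+\sum_{k=1}^{y-b-1}F([b+k,B])\sum_{j\ge0}\mathbb P\big(H,\,T_j<\infty,\,\ell_{T_j}=b+k\big).$$

The sum over $j$ is at most $\mathbb E[(j^*+1);\,H,\,M\ge b+k]$. By Hölder's inequality and (B2), this is at most $Ce^{-\alpha(b-x+k)}$ for some $\alpha>0$. The first term obeys the same bound with $k=y-b$.

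Finally, (M) and (6) give

$$Q[b+1,y-1]\ge Q^+[b+1,b+k-1]\,F([b+k,B]),$$

where $F([y,B])=1$. Together with $F\le1$ and (B1), this proves (11).

## Appendix C: The invariance principle

By (22), $U_{n+m}=U_n+U'_m+\varepsilon$, where $U'_m$ is an independent copy of $U_m$ and $\|\varepsilon\|_4\le C$. The means are therefore additive up to a constant, and Fekete's lemma gives $|\overline{U_n}-\gamma n|\le C$.

Let $s_j$ and $f_j$ be the $L^2$ and $L^4$ norms of $U_{2^j}-\overline{U_{2^j}}$. Independence and the triangle inequality give

$$|s_{j+1}-\sqrt2\,s_j|\le C,\qquad f_{j+1}\le(2f_j^4+6s_j^4)^{1/4}+C.$$

Hence $|s_j-\sigma2^{j/2}|\le C$ for some $\sigma\ge0$, and $f_j\le C2^{j/2}$. These bounds are uniform in $I$, so $\gamma$ and $\sigma$ are uniform limits of continuous functions.

The binary expansion of $n$ gives $\|U_n-\gamma n\|_4\le C\sqrt n$. This implies $\operatorname{Var}U_n\le Cn$ and, by the Borel–Cantelli lemma, $U_n/n\to\gamma$.

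Choose a power of two $m$ of order $N^{2/3}$. For $n\le CN$, cut $[1,n]$ into complete blocks of length $m$ and a remainder made of dyadic intervals of distinct lengths. The cuts, and the replacement of each mean by $\gamma$ times the length, contribute $O(N^{1/3}\ln N)$ with probability tending to one.

There are $O(N/2^i)$ aligned dyadic intervals of length $2^i$. The largest of their centered contributions has $L^4$ norm at most $C(N/2^i)^{1/4}2^{i/2}$. Summing over $2^i\le m$, all remainders are simultaneously $O(N^{5/12})$ in probability.

Up to a uniform error $o(\sqrt N)$, the process $U_n-\gamma n$ is thus a partial sum of i.i.d. centered block variables. These have variance $\sigma^2m+o(m)$ and fourth moment $O(m^2)$. The invariance principle for triangular arrays gives (25) for $s\ge0$. The negative half-line is independent and is treated in the same way.
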